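\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\CT}{CT}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}

\title{Counting unions of increasing and decreasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all $r$ and $s$, the permutations which are unions of $r$
increasing and $s$ decreasing subsequences are counted by a P-recursive
sequence. This was known for $rs=0$ (Gessel) and for $r=s=1$ (Atkinson). The
generating function is in fact the diagonal of a rational function. The same
holds for the permutations of any given cochromatic number, and for the
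involutions in all these sets.
\end{abstract}

\maketitle

\section{Introduction}

Partitions of a permutation into monotone subsequences occur in Ramsey theory
\cite{ES}, in the theory of Young tableaux \cite{Ges,Sch}, in graph colouring
\cite{EGK,KSW}, in computational complexity \cite{HKLRS,Wag}, and in the study
of permutation classes \cite{APV,Sta,War}.

We identify a permutation $\pi\in S_n$ with the set of points $(i,\pi_i)$ in the
plane. The set $I_n$ of involutions then consists of the permutations invariant
under the reflection $(x,y)^\top=(y,x)$. For $X\subseteq\pi$, let $\is(X)$ and
$\ds(X)$ be the greatest lengths of an increasing and of a decreasing sequence
in $X$. Recall that $X$ is a union of $r$ increasing sequences if and only if
$\ds(X)\le r$, and of $s$ decreasing sequences if and only if $\is(X)\le s$. In
particular,
\begin{equation}\label{es}
|X|\le\is(X)\,\ds(X).
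\end{equation}
Let $\M(r,s,t)$ be the class of permutations that can be partitioned into $r$
increasing subsequences, $s$ decreasing subsequences and at most $t$ further
entries, where the subsequences may be empty. We write $\M(r,s)$ for
$\M(r,s,0)$. The \emph{cochromatic number} of $\pi$ is the least value of $r+s$
with $\pi\in\M(r,s)$.

A sequence $(a_n)$ is \emph{P-recursive} if it satisfies a linear recurrence
with coefficients polynomial in $n$. We call it \emph{diagonal} if $a_n$ is the
coefficient of $(z_1\cdots z_l)^n$ in some rational power series
$F\in\mathbb{Q}[[z_1,\ldots,z_l]]$. By a theorem of Lipshitz \cite{Lip}, every
diagonal sequence is P-recursive.

K\'ezdy, Snevily and Wang \cite{KSW} proved in 1996 that $\M(r,s)$ is defined by
finitely many forbidden patterns. Noonan and Zeilberger \cite{NZ} conjectured
that every class with this property has a P-recursive enumeration. Garrabrant
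and Pak \cite{GP} disproved the general conjecture, so the question has to be
decided family by family. For $\M(r,s)$, it has been answered in two cases.
Gessel \cite{Ges} proved P-recursiveness for $rs=0$, both for permutations and
for involutions. Atkinson \cite{Atk} showed that the class $\M(1,1)$ of
skew-merged permutations has
$$
\binom{2n}{n}-\sum_{j=0}^{n-1}2^{n-j-1}\binom{2j}{j}
$$
members of length $n$. For the remaining pairs, beginning with $(2,1)$, the
exponential growth rate $(r+s)^2$ follows from results of Regev \cite{Reg} and
Albert \cite{Alb} (see \cite[Proposition 2]{APV}), but to our knowledge no exact
enumeration has been found. It is easy to count permutations together with a
splitting into an increasing part and a decreasing part. The difficulty is that
the number of splittings varies and is unbounded. For instance, $12\ldots n$ has
$n+1$ of them when $r=s=1$.

We will show that $|\M(r,s)\cap S_n|$ and $|\M(r,s)\cap I_n|$ are diagonal, and
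hence P-recursive, for all $r$ and $s$. More generally, this holds for every set
formed from finitely many of the classes $\M(r,s,t)$ by unions, intersections
and differences. In particular, it holds for the permutations of a given
cochromatic number.

To this end, we first count two-coloured permutations with a fixed number of
marked points, prescribing the longest monotone sequences between these points.
We then give each permutation in question a canonical colouring, from which
every valid splitting differs in boundedly many points. These points are marked,
and M\"obius inversion removes the overcounting.

\section{Marked permutations}

Gessel's theorem rests on sums of Schur functions with a bounded number of rows.
In this section, we extend it to permutations whose positions and values are cut
into intervals. We let crystal operators act on each interval separately. This
device was used by Price, Stelzer and Yong \cite{PSY} for matrix Schubert
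varieties, building on work of Danilov and Koshevoi \cite{DK} and van Leeuwen
\cite{vL}.

We note first that diagonal sequences are closed under linear combinations,
since replacing $z_l$ by $z_lz_{l+1}$ adds a variable without changing the
sequence. They are closed under shifts: multiply $F$ by $z_1\cdots z_l$, or
apply $F\mapsto(F-F|_{z_i=0})/z_i$ for each $i$. They are also closed under
$(a_n)\mapsto(a_{2n})$, as one sees by averaging $F$ over all sign changes of
the variables.

Fix $q\ge1$. A \emph{block matrix} is a square matrix of nonnegative integers
whose index set is cut into $q$ consecutive, possibly empty, intervals, called
\emph{blocks}. A \emph{window} is a submatrix whose row set and column set are
each a union of consecutive blocks. A \emph{descending chain} is a sequence of
nonzero entries whose row indices strictly increase and whose column indices
strictly decrease. In an \emph{ascending chain}, both indices strictly increase.
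The descending (or ascending) \emph{profile} of the matrix records the greatest
length of a descending (or ascending) chain in each window.

We treat the two kinds of profile together. For a matrix $A$, let $w_i$ be the
weakly increasing word with $A_{ij}$ copies of each letter $j$. Put
$w(A)=w_1w_2\cdots$ in the descending case and $w(A)=\cdots w_2w_1$ in the
ascending case. Chains then correspond to strictly decreasing subwords of
$w(A)$. Let $P(w)$ be the insertion tableau of a word $w$. By the \emph{shape}
of $w$ we mean the shape of $P(w)$. We use the following standard facts.

\begin{enumerate}
\item[(a)] The number of rows of $P(w)$ is the greatest length of a strictly
decreasing subword of $w$ \cite{Sch}.

\item[(b)] Put $P(A)=P(w(A))$, and let $Q(A)$ be the tableau whose entries
$\le i$ fill the shape of the word of the first $i$ rows of $A$. Then
$A\mapsto(P(A),Q(A))$ is a bijection from matrices to pairs of semistandard
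tableaux of equal shape with entries in the index set. Transposing $A$ exchanges
the two tableaux. These are the correspondences of Knuth and of Burge; see
\cite[Sections 4.1 and A.4.1]{Ful}.

\item[(c)] Read the letters $j+1$ and $j$ of $w$ as opening and closing
brackets, respectively. The operator $e_j$ changes the leftmost unmatched $j+1$
into $j$, and is undefined if there is none. It acts on tableaux through their
reading words. We have $P(e_jw)=e_jP(w)$, one side being defined whenever the
other is. Two words are connected by these operators and their inverses if and
only if they have the same recording tableau. Hence the words connected to $w$
have the Schur function $s_\lambda$ as their generating function, where
$\lambda$ is the shape of $w$. See \cite[Section 5.5]{LLT}.
\end{enumerate}

For $d\ge1$ and variables $x=(x_{iu})$ with $1\le i\le q$ and $1\le u\le d$, we
set
$$
\Delta(x)=\prod_{i=1}^q\ \prod_{1\le u<v\le d}\Bigl(1-\frac{x_{iv}}{x_{iu}}\Bigr)
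\quad\mbox{and}\quad
\omega_i(x)=\sum_{u=1}^d\frac1{x_{iu}}.
$$
The symbol $\CT$ denotes the constant term.

\begin{proposition}\label{blocks}
Fix a descending or an ascending profile whose values are at most $d$. There is
a rational power series $H(x)$ such that, for all $a_1,\ldots,a_q\ge0$, the
number of symmetric permutation matrices with block sizes $a_1,\ldots,a_q$ and
with this profile equals
$$
\CT\ H(x)\Delta(x)\prod_{i=1}^q\omega_i(x)^{a_i}.
$$
\end{proposition}

\begin{proof}
Let $L\ge d$, and consider block matrices in which every block has size $L$.
Attach the variable $x_{iu}$ to the $u$-th index of the $i$-th block. Let $H_L$
be the generating function, by column sums, of the symmetric matrices with the
given profile. We will take $H=H_d$. This series is rational. Indeed, the
profile depends only on the support of the matrix, and each of the finitely many
supports contributes a product of geometric series.

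Call $e_j$ \emph{admissible} if $j$ and $j+1$ lie in the same block. Suppose
that $A$ corresponds to $(P,Q)$, that $e_j$ is admissible, and that $e_jP$ is
defined. We claim that the matrix corresponding to $(e_jP,Q)$ has the same
profile as $A$. The letter of $w(A)$ changed by $e_j$ is not enclosed by a
matched pair, and every $j+1$ to its left is matched. It is therefore the
leftmost unmatched $j+1$ in every factor of $w(A)$ containing it. Now take any
factor of $w(A)$ and keep only the letters from some union of blocks. The change
either does not affect this word or acts on it as $e_j$, so the shape of this
word is preserved.

We apply this observation three times. The factors $w_i$ remain weakly
increasing, so $e_jw(A)=w(A')$ for a matrix $A'$ with the same row sums as $A$,
and $P(A')=e_jP$. The word of the first $i$ rows keeps its shape for every $i$,
so $Q(A')=Q$. Finally, the word of each window keeps its shape, so $A'$ and $A$
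have the same profile by (a). This proves the claim.

Transposition maps chains to chains of the same kind. So the claim also holds
with the two tableaux exchanged, and the symmetric matrices corresponding to
$(P,P)$ and $(e_jP,e_jP)$ have the same profile. Thus $H_L$ is the generating
function of a set of tableaux which is a union of connected components under the
admissible operators. By (c), insertion maps the component of $w(A)$ bijectively
onto that of $P(A)$. The operators of different blocks act independently on
disjoint subwords. Hence this component contributes
$\prod_is_{\lambda^i}(x_{i1},\ldots,x_{iL})$, where $\lambda^i$ is the shape of
the subword of $w(A)$ formed by the letters of the $i$-th block. That subword is
the word of a window, so $\lambda^i$ has at most $d$ rows. We obtain
$$
H_L=\sum_{\lambda}c_\lambda\prod_{i=1}^qs_{\lambda^i}(x_{i1},\ldots,x_{iL}),
$$
summed over $q$-tuples $\lambda$ of partitions with at most $d$ rows. Setting
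$x_{iu}=0$ for $u>d$ turns $H_L$ into $H_d$ and leaves these products linearly
independent. The numbers $c_\lambda$ therefore do not depend on $L$.

For large $L$, the number we seek is the coefficient of
$\prod_ix_{i1}\cdots x_{ia_i}$ in $H_L$. It equals
$\sum c_\lambda\prod_if^{\lambda^i}$, summed over the tuples with
$|\lambda^i|=a_i$, where $f^\nu$ is the number of standard tableaux of shape
$\nu$. If $\nu$ has at most $d$ rows, then
$$
s_\nu(z_1,\ldots,z_d)\prod_{u<v}\Bigl(1-\frac{z_v}{z_u}\Bigr)
=\det\bigl(z_v^{\nu_u-u+v}\bigr)_{u,v=1}^d.
$$
Multiply this by $(z_1^{-1}+\cdots+z_d^{-1})^a$ and take the constant term. The
result is $a!\det\bigl(1/(\nu_u-u+v)!\bigr)=f^\nu$ if $|\nu|=a$, and zero
otherwise. Applying this to each block in the expansion of $H_d$ gives the
formula.
\end{proof}

A \emph{configuration} $C=(\pi,R,B,K)$ consists of a permutation $\pi$, a
partition of $\pi$ into a set $R$ of \emph{red} points and a set $B$ of
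\emph{blue} points, and a set $K\subseteq\pi$ of \emph{marked} points. It is
\emph{symmetric} if each of $K$, $R\setminus K$ and $B\setminus K$ is invariant
under reflection. Note that this puts no condition on the colours of the marked
points. A \emph{$K$-rectangle} is a product of two intervals whose finite
endpoints are abscissae and ordinates, respectively, of marked points. The
intervals may be open, closed, half-open or unbounded.

Two configurations $C$ and $C'=(\pi',R',B',K')$ have the same \emph{type} if
there is a bijection $\varphi\colon K\to K'$, preserving the colours and the
order of both coordinates, such that
\begin{align*}
\ds\bigl((R\setminus K)\cap U\bigr)&=\ds\bigl((R'\setminus K')\cap U'\bigr),\\
\is\bigl((B\setminus K)\cap U\bigr)&=\is\bigl((B'\setminus K')\cap U'\bigr)
\end{align*}
for every $K$-rectangle $U$. Here and below, $U'$ is the $K'$-rectangle that
corresponds to $U$ under $\varphi$. We call these numbers the \emph{values} of
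the type. There are finitely many types with a bounded number of marked points
and bounded values. The type tells us in particular whether a $K$-rectangle
contains an unmarked point of a given colour.

\begin{proposition}\label{transfer}
Let $C$ and $C'$ have the same type. For every $X\subseteq K$ and every
$K$-rectangle $U$, we have
\begin{align*}
\ds\bigl(((R\setminus K)\cup X)\cap U\bigr)
&=\ds\bigl(((R'\setminus K')\cup\varphi(X))\cap U'\bigr),\\
\is\bigl(((B\setminus K)\cup X)\cap U\bigr)
&=\is\bigl(((B'\setminus K')\cup\varphi(X))\cap U'\bigr).
\end{align*}
\end{proposition}

\begin{proof}
The marked points of a decreasing sequence in $((R\setminus K)\cup X)\cap U$ cut
it into runs of unmarked red points. Each run lies in the part of $U$ south-east
of the preceding marked point and north-west of the following one, where these
exist. This part is a $K$-rectangle. Replace each run by an equally long
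decreasing sequence of unmarked red points in the corresponding $K'$-rectangle,
and each marked point by its image. This gives a decreasing sequence of the same
length in $((R'\setminus K')\cup\varphi(X))\cap U'$. The reverse inequality and
the second identity follow in the same way.
\end{proof}

Let $N_\tau(n)$ be the number of configurations of type $\tau$ with
$\pi\in S_n$, and let $N^*_\tau(n)$ be the number of symmetric ones among them.

\begin{theorem}\label{types}
For every type $\tau$, the sequences $N_\tau(n)$ and $N^*_\tau(n)$ are diagonal.
\end{theorem}

\begin{proof}
Let $\tau$ have $p$ marked points and values at most $d$, where $d\ge1$. We
begin with $N^*_\tau$, which we may assume is not identically zero. In a
symmetric configuration, the marked points cut both axes into the same $q=p+1$
intervals. The unmarked red points form a symmetric permutation matrix with some
block sizes $a_1,\ldots,a_q$, whose descending profile is prescribed by $\tau$.
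The unmarked blue points form one with some block sizes $b_1,\ldots,b_q$, whose
ascending profile is prescribed. A symmetric configuration of type $\tau$
amounts to two such matrices together with, for each $i$, one of the
$\binom{a_i+b_i}{a_i}$ interleavings of their $i$-th blocks.

Let $H(x)$ and $\tilde H(y)$ be the series that Proposition~\ref{blocks} gives
for the two profiles. By the binomial theorem,
\begin{equation}\label{ct}
\sum_{n}N^*_\tau(n)z^n=z^p\,\CT_{x,y}\,
\frac{H(x)\tilde H(y)\Delta(x)\Delta(y)}
{\prod_{i=1}^q\bigl(1-z(\omega_i(x)+\omega_i(y))\bigr)},
\end{equation}
where the fraction is expanded in powers of $z$. Let $\Pi$ be the product of all
the variables $x_{iu}$ and $y_{iu}$. In the fraction, replace $z$ by $z\Pi$, and
then multiply by $(z\Pi)^d$. The result is a rational power series in which
$(z\Pi)^{d+j}$ has the coefficient $N^*_\tau(p+j)$. Hence $N^*_\tau$ is a shift
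of a diagonal sequence.

Now let $C$ be any configuration of type $\tau$ and length $n$. Move its points
up by $n+1$, add their reflections with the same colours and marks, and add the
marked red point $(n+1,n+1)$. This gives a symmetric configuration $\hat C$ of
length $2n+1$. It has $2p+1$ marked points and values at most $2d$, so the set
$\mathcal T$ of all types arising in this way from $\tau$ is finite. Conversely,
take a symmetric configuration whose type is in $\mathcal T$. Its middle marked
point lies on the diagonal and has no points to its south-west or north-east.
The part to its north-west has type $\tau$. So the configuration equals $\hat C$
for a unique $C$ of type $\tau$, and
$N_\tau(n)=\sum_{\sigma\in\mathcal T}N^*_\sigma(2n+1)$ is diagonal.
\end{proof}

\section{Colouring of strips}

To apply Theorem~\ref{types}, we attach a colouring and a set of marked points
to each permutation, in such a way that the resulting configurations can be
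recognised by their types. We only consider nonempty permutations. Throughout
this section, we fix $k\ge1$ and put
$$
m=k^2+1\quad\mbox{and}\quad d=km^2.
$$
A quantity is \emph{bounded} if it has an upper bound depending only on $k$.

Consider a property of point sets which holds for single points and is inherited
by subsets. The \emph{greedy division} of an ordered set of points splits off
the longest initial segment with this property, and continues in the same way
with the rest. No division into segments with the property has fewer segments.
The first points of the second and later segments are the \emph{cut points}.

Call a set $X$ \emph{pure} if $\ds(X)\le k$ or $\is(X)\le k$. The \emph{pieces}
of a set $X$ are the segments of its greedy division into pure sets from bottom
to top. Let $h(X)$ be their number. By minimality, $h$ does not increase when
points are removed, and it increases by at most $2$ when one point is added. The
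\emph{strips} of a permutation are the segments of its greedy division, from
left to right, into sets $X$ with $h(X)\le m$. A permutation is \emph{tame} if
it has at most $m$ strips.

\begin{proposition}\label{tame}
Every permutation in $\M(k,k)$ is tame.
\end{proposition}

\begin{proof}
Partition $\pi$ into $k$ increasing and $k$ decreasing sequences, and choose one
sequence of each kind. Extend them to the graphs of an increasing and a
decreasing continuous bijection of $\mathbb R$. The graphs meet in a single
point $v$. Apart from $v$, the first sequence lies south-west and north-east of
$v$, and the second lies north-west and south-east of $v$. Shift the vertical
and the horizontal line through $v$ slightly, so that they miss $\pi$. If $v$
belongs to one of the two sequences, choose the shift so that $v$ falls into a
quadrant of that sequence. Now no quadrant meets both sequences.

Doing this for all $k^2$ choices gives a grid with at most $m$ rows and $m$
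columns. Each cell meets sequences of one kind only, so its points form a pure
set. The columns of the grid thus divide $\pi$ into at most $m$ sets with
$h\le m$.
\end{proof}

Let $\pi$ be tame. Its \emph{canonical colouring} makes a piece $X$ of a strip
red if $\ds(X)\le k$, and blue otherwise. There are at most $m^2$ such pieces,
so the sets of red and blue points satisfy
\begin{equation}\label{bound}
\ds(R)\le d\quad\mbox{and}\quad\is(B)\le d.
\end{equation}

We next list the rectangles that certify the greedy divisions. Let $\pi$ have
$g$ strips, let $\xi_1<\cdots<\xi_{g-1}$ be the abscissae of the cut points, and
put $\xi_0=-\infty$ and $\xi_g=\infty$. The \emph{test intervals} are
$[\xi_{j-1},\xi_j)$ for $1\le j\le g$, and $[\xi_{j-1},\xi_j]$ for $1\le j<g$.
For a test interval $J$, let $h$ be the number of pieces of
$\pi\cap(J\times\mathbb R)$. Then $h\le m$ for intervals of the first kind, and
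$m<h\le m+2$ for those of the second kind. Let $\eta_1<\cdots<\eta_{h-1}$ be the
ordinates of the cut points of this set, and put $\eta_0=-\infty$ and
$\eta_h=\infty$. The \emph{test rectangles} over $J$ are
$$
J\times[\eta_{l-1},\eta_l)\quad(1\le l\le h)
\qquad\mbox{and}\qquad
J\times[\eta_{l-1},\eta_l]\quad(1\le l<h).
$$
Those of the first kind meet $\pi$ in a pure set, and those of the second kind
do not.

The \emph{frame} $K_0(\pi)$ consists of the cut points of all these divisions
together with, for each test rectangle and each colour, the $kd+1$ leftmost
points of that colour in the rectangle. If there are fewer such points, we take
all of them. The size of the frame is bounded. A configuration $(\pi,R,B,K)$ is
\emph{proper} if $\pi$ is tame, $(R,B)$ is its canonical colouring, and
$K\supseteq K_0(\pi)$.

\begin{theorem}\label{proper}
Let $C$ be proper and let $C'$ have the same type. Then $C'$ is proper, and
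$K_0(\pi')=\varphi(K_0(\pi))$.
\end{theorem}

\begin{proof}
Let $U$ be a test rectangle of $\pi$. It is a $K$-rectangle, because the cut
points are marked. We claim that
\begin{equation}\label{test}
\begin{aligned}
\is(\pi\cap U)\le k\ &\Longleftrightarrow\ \is(\pi'\cap U')\le k,\\
\ds(\pi\cap U)\le k\ &\Longleftrightarrow\ \ds(\pi'\cap U')\le k.
\end{aligned}
\end{equation}
Suppose that $U$ contains more than $kd$ red points. Then it contains $kd+1$
marked red points. By \eqref{es} and \eqref{bound}, these include an increasing
sequence of length $k+1$, and $\varphi$ maps it to one in $U'$. So both sides of
the first equivalence are false. Otherwise, all red points in $U$ are marked,
and hence so are all red points in $U'$. The first equivalence then follows from
the second identity of Proposition~\ref{transfer} with $X=K$. The second
equivalence is proved with the colours exchanged.

By \eqref{test}, the set $\pi'\cap U'$ is pure if and only if $\pi\cap U$ is.
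Let $J$ be a test interval and $J'$ the corresponding interval for $C'$. Going
through the test rectangles over $J$ from bottom to top, we see that the cut
points of $\pi'\cap(J'\times\mathbb R)$ are the images of the cut points of
$\pi\cap(J\times\mathbb R)$. In particular, both sets have the same number of
pieces. Going through the test intervals from left to right, we see likewise
that the strips of $\pi'$ correspond to those of $\pi$. Thus $\pi'$ is tame, and
its test rectangles are the rectangles $U'$.

By \eqref{test} again, corresponding pieces of strips get the same canonical
colour. If the rectangle $U$ of such a piece contains no point of $B$, then $U'$
contains no point of $B'$, marked or not, and the same holds for red. Hence
$(R',B')$ is the canonical colouring of $\pi'$.

It remains to compare the leftmost points. Fix a test rectangle $U$ and a
colour. If $U$ has at most $kd$ points of this colour, put $V=U$. Otherwise, let
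$V$ be the part of $U$ weakly to the left of the $(kd+1)$-st of them. In both
cases $V$ is a $K$-rectangle with no unmarked point of this colour, so the same
is true of $V'$. Therefore $\varphi$ maps the points selected for the frame in
$U$ onto those selected in $U'$. This shows that
$K_0(\pi')=\varphi(K_0(\pi))\subseteq K'$.
\end{proof}

We now compare the canonical colouring with the partitions we want to detect.
Let $r,s,t\le k$. A \emph{labelling} of $\pi$ declares each point red, blue or
void. It is an \emph{$(r,s,t)$-solution} if it has no red decreasing sequence of
length $r+1$, no blue increasing sequence of length $s+1$, and at most $t$ void
points. Such a solution exists if and only if $\pi\in\M(r,s,t)$. For tame $\pi$,
the \emph{defect} of a labelling is the set of points where it differs from the
canonical colouring.

The next proof combines two known arguments. The first, that two colourings of
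this kind differ in few points, appears in \cite{Alb,APV}. The second is a
bounded search tree, as used for the cochromatic number in \cite{HKLRS}.

\begin{proposition}\label{kernel}
Let $\pi$ be tame and $r,s,t\le k$. There is a set $W\subseteq\pi$ of bounded
size with the following property. If an $(r,s,t)$-solution has defect $F$, then
some $(r,s,t)$-solution has its defect contained in $F\cap W$.
\end{proposition}

\begin{proof}
The points which are canonically blue but red in a solution form a set with
$\is\le d$ and $\ds\le k$. By \eqref{es}, there are at most $kd$ of them. The
same holds with the colours exchanged, so the defect of a solution has at most
$D=2kd+k$ points.

We build a rooted tree of labellings, with the canonical colouring at the root.
Call a labelling \emph{bad} if it has a red decreasing sequence of length $r+1$
or a blue increasing sequence of length $s+1$. At a bad node of depth less than
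$D$, fix one such sequence. The children of the node are obtained by choosing a
point of this sequence that still has its canonical colour, and giving it one of
the two other labels. All other nodes are leaves. The tree has depth at most
$D$, and each node has at most $2k+2$ children. So the union $W$ of the defects
of its nodes has bounded size.

Let $\ell$ be a solution with defect $F$. We descend from the root through nodes
that agree with $\ell$ on their own defect. The defect of such a node is
contained in $F$, and its size is the depth of the node. If the node is bad,
then it differs from $\ell$, so its depth is less than $|F|\le D$. Some point of
its fixed sequence has a different label in $\ell$, and this point must still
have its canonical colour. Giving it its label from $\ell$ leads to a child at
which we can continue. We end at a node that is not bad. Its void points are
void in $\ell$, so it is a solution, and its defect lies in $F\cap W$.
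\end{proof}

\section{Enumeration}

The type of a proper configuration determines which solutions can be reached by
relabelling marked points. It need not determine whether there are other
solutions. We therefore sum over all choices of the marked points, with suitable
signs. By Proposition~\ref{kernel}, only finitely many types contribute.

\begin{theorem}\label{main}
Let $\CC$ be obtained from finitely many of the classes $\M(r,s,t)$ by unions,
intersections and differences. Then the sequences $|\CC\cap S_n|$ and
$|\CC\cap I_n|$ are diagonal, and hence P-recursive.
\end{theorem}

\begin{proof}
We may ignore the term $n=0$. Choose $k\ge1$ such that $r+t\le k$ and $s\le k$
for all the classes involved. Since a single entry is an increasing sequence, we
have $\CC\subseteq\M(k,k)$. By Proposition~\ref{tame}, all members of $\CC$ are
tame.

Let $\pi$ be tame and $Y\subseteq\pi$. The statement $\pi\in\CC$ is a Boolean
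combination of statements ``$\pi$ has an $(r,s,t)$-solution''. Replace each of
them by ``$\pi$ has an $(r,s,t)$-solution with defect contained in $Y$'', and
let $\chi_\pi(Y)\in\{0,1\}$ be the resulting truth value. Then $\chi_\pi(\pi)=1$
if and only if $\pi\in\CC$. Let $W$ be the union of the sets given by
Proposition~\ref{kernel} for all $r,s,t\le k$. It has bounded size, and
\begin{equation}\label{local}
\chi_\pi(Y)=\chi_\pi(Y\cap W)\quad\mbox{for all }Y\subseteq\pi.
\end{equation}

Let $C=(\pi,R,B,K)$ be proper, and let $C'$ have the same type. By
Theorem~\ref{proper}, $C'$ is proper too. A labelling of $\pi$ with defect
contained in $K$ has red set $(R\setminus K)\cup X_1$ and blue set
$(B\setminus K)\cup X_2$ for some $X_1,X_2\subseteq K$, and its void points lie
in $K$. By Proposition~\ref{transfer} with $U=\mathbb R^2$, it is an
$(r,s,t)$-solution if and only if the corresponding labelling of $\pi'$ is one.
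Hence
\begin{equation}\label{same}
\chi_\pi(Y)=\chi_{\pi'}(\varphi(Y))\quad\mbox{for all }Y\subseteq K.
\end{equation}

We first count permutations. Give the proper configuration $C$ the weight
$$
\mu(C)=\sum_{K_0(\pi)\subseteq Y\subseteq K}(-1)^{|K\setminus Y|}\chi_\pi(Y).
$$
The proper configurations on a tame permutation $\pi$ correspond to the sets $K$
with $K_0(\pi)\subseteq K\subseteq\pi$. By M\"obius inversion, their weights add
up to $\chi_\pi(\pi)$. By Theorem~\ref{proper} and \eqref{same}, both properness
and the weight depend only on the type. Consequently,
$$
|\CC\cap S_n|=\sum_\tau\mu(\tau)N_\tau(n),
$$
where $\tau$ runs over the types of proper configurations.

Suppose that $K$ contains a point outside $K_0(\pi)\cup W$. By \eqref{local},
adding this point to $Y$ or removing it pairs off the terms of $\mu(C)$ with
opposite signs, so $\mu(C)=0$. Thus a type of nonzero weight has a bounded
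number of marked points. By \eqref{bound}, its values are at most $d$. The sum
therefore runs over a finite set of types independent of $n$, and it is diagonal
by Theorem~\ref{types}.

Now let $\pi$ be a tame involution. Its canonical colouring need not be
invariant under reflection. The points whose colour differs from that of their
reflection form the set
$$
E(\pi)=(R\cap B^\top)\cup(B\cap R^\top).
$$
Reflection preserves both $\is$ and $\ds$, so $|E(\pi)|\le2d^2$ by \eqref{es}
and \eqref{bound}. Hence the invariant set
$$
K_1(\pi)=K_0(\pi)\cup K_0(\pi)^\top\cup E(\pi)
$$
has bounded size. The proper symmetric configurations on $\pi$ correspond to the
invariant sets $K$ with $K_1(\pi)\subseteq K\subseteq\pi$. We give them the
weight
$$
\mu^*(C)=\sum_{\substack{K_1(\pi)\subseteq Y\subseteq K\\ Y^\top=Y}}
(-1)^{\operatorname{orb}(K\setminus Y)}\chi_\pi(Y),
$$
where $\operatorname{orb}$ counts the orbits of the reflection. By M\"obius
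inversion over sets of orbits, these weights again add up to $\chi_\pi(\pi)$. By
\eqref{local}, the weight is zero unless $K\subseteq K_1(\pi)\cup W\cup W^\top$.

Let $C$ and $C'$ be symmetric configurations of the same type, with $C$ proper.
In an invariant set, the reflection maps the $i$-th point from the left to the
$i$-th point from the bottom. So $\varphi$ commutes with the reflection. Since
$\varphi$ preserves colours, and since $E(\pi)\subseteq K$ and
$E(\pi')\subseteq K'$, we get $\varphi(E(\pi))=E(\pi')$. Together with
Theorem~\ref{proper}, this gives $\varphi(K_1(\pi))=K_1(\pi')$, and then
$\mu^*(C)=\mu^*(C')$ by \eqref{same}. Therefore
$$
|\CC\cap I_n|=\sum_\tau\mu^*(\tau)N^*_\tau(n),
$$
summed over the finitely many types of proper symmetric configurations with
nonzero weight. Theorem~\ref{types} completes the proof.
\end{proof}

The permutations of cochromatic number at most $c$ form the union of the classes
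$\M(r,s)$ with $r+s=c$. We thus obtain the results announced in the
introduction.

\begin{corollary}
Let $r,s,c\ge0$. The number of permutations of length $n$ which are unions of
$r$ increasing and $s$ decreasing subsequences is P-recursive. So is the number
of permutations of length $n$ with cochromatic number at most $c$, or exactly
$c$. The same statements hold for involutions.
\end{corollary}

In particular, the first $n$ terms of any one of these sequences can be computed
with $O(n)$ arithmetic operations.

\begin{remark}
{\rm The proof is constructive. A configuration keeps its type if we retain only
the marked points, one sequence attaining each value of the type and, in the
symmetric case, their reflections. The relevant types and their weights can
therefore be found by inspecting permutations of bounded length, and \eqref{ct}
then yields the rational function. The bounds are far too large for this to be
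practical, and we have not obtained an explicit recurrence even for $\M(2,1)$.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb} M. H. Albert, On the length of the longest subsequence avoiding an
arbitrary pattern in a random permutation, \emph{Random Structures Algorithms}
{\bf 31} (2007), 227--238.

\bibitem{APV} M. Albert, J. Pantone and V. Vatter, On the growth of merges and
staircases of permutation classes, \emph{Rocky Mountain J. Math.} {\bf 49}
(2019), 355--367; arXiv:1608.06969.

\bibitem{Atk} M. D. Atkinson, Permutations which are the union of an increasing
and a decreasing subsequence, \emph{Electron. J. Combin.} {\bf 5} (1998), R6.

\bibitem{DK} V. I. Danilov and G. A. Koshevoi, Arrays and the combinatorics of
Young tableaux, \emph{Russian Math. Surveys} {\bf 60} (2005), 269--334.

\bibitem{EGK} P. Erd\H{o}s, J. Gimbel and D. Kratsch, Some extremal results in
cochromatic and dichromatic theory, \emph{J. Graph Theory} {\bf 15} (1991),
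579--585.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry,
\emph{Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{Ful} W. Fulton, \emph{Young Tableaux}, Cambridge University Press,
1997.

\bibitem{GP} S. Garrabrant and I. Pak, Pattern avoidance is not P-recursive,
arXiv:1505.06508.

\bibitem{Ges} I. M. Gessel, Symmetric functions and P-recursiveness,
\emph{J. Combin. Theory Ser. A} {\bf 53} (1990), 257--285.

\bibitem{HKLRS} P. Heggernes, D. Kratsch, D. Lokshtanov, V. Raman and
S. Saurabh, Fixed-parameter algorithms for Cochromatic Number and Disjoint
Rectangle Stabbing via iterative localization, \emph{Inform. and Comput.}
{\bf 231} (2013), 109--116.

\bibitem{KSW} A. E. K\'ezdy, H. S. Snevily and C. Wang, Partitioning
permutations into increasing and decreasing subsequences, \emph{J. Combin.
Theory Ser. A} {\bf 73} (1996), 353--359.

\bibitem{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, The plactic monoid,
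Chapter 5 of M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge
University Press, 2002.

\bibitem{vL} M. A. A. van Leeuwen, Double crystals of binary and integral
matrices, \emph{Electron. J. Combin.} {\bf 13} (2006), R86.

\bibitem{Lip} L. Lipshitz, The diagonal of a D-finite power series is D-finite,
\emph{J. Algebra} {\bf 113} (1988), 373--378.

\bibitem{NZ} J. Noonan and D. Zeilberger, The enumeration of permutations with a
prescribed number of ``forbidden'' patterns, \emph{Adv. in Appl. Math.} {\bf 17}
(1996), 381--407.

\bibitem{PSY} A. Price, A. Stelzer and A. Yong, Representations from matrix
varieties, and filtered RSK, arXiv:2403.09938.

\bibitem{Reg} A. Regev, Asymptotic values for degrees associated with strips of
Young diagrams, \emph{Adv. Math.} {\bf 41} (1981), 115--136.

\bibitem{Sch} C. Schensted, Longest increasing and decreasing subsequences,
\emph{Canad. J. Math.} {\bf 13} (1961), 179--191.

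\bibitem{Sta} Z. E. Stankova, Forbidden subsequences, \emph{Discrete Math.}
{\bf 132} (1994), 291--316.

\bibitem{Wag} K. Wagner, Monotonic coverings of finite sets, \emph{Elektron.
Informationsverarb. Kybernet.} {\bf 20} (1984), 633--639.

\bibitem{War} D. W\"arn, Partitioning permutations into monotone subsequences,
\emph{Electron. J. Combin.} {\bf 28} (2021), P3.55.

\end{thebibliography}

\end{document}
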